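\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\mathbf{k}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\EG}{\operatorname{EG}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
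\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KR}{K_{\mathbb{R}}}

\begin{document}

\title[Components of the mutation graph]{Components of the mutation graph of support $\tau$-tilting modules over a finite dimensional algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{support $\tau$-tilting modules; exchange graphs; $g$-vector fans; maximal green sequences; bricks}

\begin{abstract}
Let $\Lambda$ be a finite dimensional algebra, and let $\N$ be the closure of the set of rational vectors outside its $g$-vector fan. We show that the connected components of the mutation graph of support $\tau$-tilting $\Lambda$-modules are in natural bijection with those of the complement of $\N$. The main tool is an effective version of Demonet's lattice point conjecture along rational segments, valid for every algebra. As a consequence, Demonet's conjecture and the second brick-Brauer--Thrall conjecture hold whenever some support $\tau$-tilting module lies on no maximal green sequence, and for all algebras with two simple modules. We also prove the rigid-brick conjecture for algebras with at most three simple modules.
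\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} attaches to a finite dimensional algebra $\Lambda$ a regular graph $\EG(\Lambda)$, whose vertices are the basic support $\tau$-tilting modules and whose edges are the mutations. The $g$-vectors of these modules span a simplicial fan \cite{DIJ} in the real Grothendieck group $\KR$ of projective modules, and $\EG(\Lambda)$ is the dual graph of this fan.

The connected components of $\EG(\Lambda)$ have been studied one class of algebras at a time. The graph is connected if it is finite \cite{AIR}. Its connectedness was proved for gentle algebras by Fu, Geng, Liu and Zhou \cite{FGLZ}, and for skew-gentle algebras by He, Zhou and Zhu \cite{HZZ}, who single out the counting of components as an important problem. There are at most two components for connected special biserial algebras \cite{As2}, and the components for surface rigid algebras were classified by He and Le \cite{HL}. In general there can be more \cite{Te}, and every positive integer occurs, cf.\ \cite{AHIKM2,AIR2}.

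Any disconnectedness is caused by the set of vectors outside the fan. The rational points of this set are accessible: a lattice point lies outside the fan exactly when its general presentation has a self-extension \cite{DF}, which is a question of linear algebra. The irrational points are much harder to control. Demonet \cite[Question~3.49]{De} asked whether every $\tau$-tilting infinite algebra has a lattice point outside its fan; a positive answer is now known as Demonet's conjecture. It holds, for instance, for the Jacobian algebras considered in \cite{HY}. Mousavand and Paquette \cite{MP2} recently showed that such a lattice point forces the existence of infinitely many bricks of the same dimension. So Demonet's conjecture implies the second brick-Brauer--Thrall conjecture \cite{Mo,STV}, which predicts such a family for every $\tau$-tilting infinite algebra.

The main result of this paper (Theorem~\ref{thm:main}) is that, for every algebra, the rational points alone determine the components. If $\N$ denotes the closure of the set of rational vectors outside the fan, then there is a natural bijection
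\[
\pi_0(\EG(\Lambda))\longrightarrow\pi_0(\KR\setminus\N).
\]
It rests on the following dichotomy (Theorem~\ref{thm:segment}). Given two rigid complexes with $d$ independent extensions between them, either one of $2^d+1$ explicit lattice points lies outside the fan, or the segment joining their $g$-vectors is covered by $2^d$ cones. We deduce both conjectures for each algebra having a support $\tau$-tilting module on no maximal green sequence, and for each algebra with two simple modules (Corollary~\ref{cor:demonet}). We also prove the second brick-Brauer--Thrall conjecture when exchange triangles have at most two middle terms, apart from those labelled by finitely many bricks (Theorem~\ref{thm:two}). This gives the rigid-brick conjecture of \cite[Remark~3.9]{MP1} for at most three simple modules (Corollary~\ref{cor:rigid}).

We do not prove Demonet's conjecture in general. Remark~\ref{rmk:open} describes the case that remains open.

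The subdivision of two-dimensional cones used below is the classical Stern--Brocot one. It was applied to $g$-vector fans by Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM2}, in their classification of the complete fans of rank two. The link between convexity and exchange triangles with at most two middle terms is due to the same authors \cite{AHIKM1}, for $\tau$-tilting finite algebras.

The paper is organized as follows. Section~\ref{sec:fan} collects what is needed on two-term complexes. Section~\ref{sec:segment} treats rational segments, and Section~\ref{sec:components} determines the components of the exchange graph. The applications to bricks are given in Section~\ref{sec:bricks}.

\subsection*{Convention}
The field $\k$ is algebraically closed, and $\Lambda$ is a basic finite dimensional $\k$-algebra with indecomposable projective modules $P_1,\dots,P_n$. Modules are finitely generated right modules. A \emph{brick} is a module with endomorphism ring $\k$. Morphisms of complexes are taken in $D^b(\mod\Lambda)$, and $|X|$ is the number of isoclasses of indecomposable summands of $X$.

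We identify $K=K_0(\proj\Lambda)$ with $\mathbb{Z}^n$ using the basis $[P_i]$, and equip $\KR=K\otimes\mathbb{R}$ with the maximum norm. For $\theta\in\KR$ and a module $M$, put $\theta(M)=\sum_i\theta_i\dim\Hom(P_i,M)$. In this way $\dimv M$ is a linear form on $\KR$.

\section{Two-term complexes and the \texorpdfstring{$g$}{g}-vector fan}\label{sec:fan}

\subsection{Rigid complexes and mutation}
A \emph{two-term complex} is a complex $X=(X^{-1}\to X^0)$ of projective modules. Its \emph{$g$-vector} is $g(X)=[X^0]-[X^{-1}]\in K$. Write $E(X,Y)=\Hom(X,Y[1])$. For a module $M$, the space $E(X,M)$ is the cokernel of $\Hom(X^0,M)\to\Hom(X^{-1},M)$. Hence $E(X,-)$ is right exact on $\mod\Lambda$, and
\begin{equation}\label{eq:euler}
g(X)(M)=\dim\Hom(X,M)-\dim E(X,M).
\end{equation}
If $Y$ is another two-term complex, then $E(X,Y)\cong E(X,H^0Y)$. We put
\[
e(X,Y)=\dim E(X,Y)+\dim E(Y,X).
\]

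A two-term complex $U$ is \emph{rigid} if $E(U,U)=0$. It is \emph{silting} if in addition it is basic and $|U|=n$. A \emph{completion} of a rigid complex $U$ is a silting complex $T$ with $U\in\add T$. For silting complexes, write $T\geq T'$ if $E(T,T')=0$. For a rigid complex $U$, let $C(U)\subseteq\KR$ be the cone spanned by the $g$-vectors of its indecomposable summands, and let $C^\circ(U)$ be its relative interior.

\begin{theorem}[\cite{AIR,DIJ,J}]\label{thm:known}
The following hold.
\begin{enumerate}
\item The functor $H^0$ is a bijection from silting complexes to basic support $\tau$-tilting modules, compatible with mutation.
\item Each silting complex $T$ defines a torsion pair
\[
\T_T=\{M\mid E(T,M)=0\},\qquad \F_T=\{M\mid\Hom(T,M)=0\}
\]
in $\mod\Lambda$, and $T\geq T'$ if and only if $\F_T\subseteq\F_{T'}$. The relation $\geq$ is a partial order with maximum $\Lambda$ and minimum $\Lambda[1]$.
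\item Every rigid complex $U$ has a greatest completion. If $U$ is basic and $|U|=n-1$, then it has exactly two completions. They are comparable, say $X\oplus U>X'\oplus U$, and there is an \emph{exchange triangle}
\begin{equation}\label{eq:exchange}
X\to B\to X'\to X[1]
\end{equation}
whose first map is a minimal left $\add U$-approximation.
\item The $g$-vectors of the indecomposable summands of a silting complex form a basis of $K$, and a rigid complex is determined by its $g$-vector. For rigid $U$ and $V$, the cone $C(U)\cap C(V)$ is spanned by the $g$-vectors of their common summands.
\item If $U$ is rigid and $|U|<n$, then there is a module $S\neq0$ with $\Hom(U,S)=0=E(U,S)$.
\end{enumerate}
\end{theorem}

By (1), we may take the silting complexes as the vertices of $\EG(\Lambda)$. The algebra is \emph{$\tau$-tilting finite} if there are finitely many of them. In (3), the complex $X'\oplus U$ is called a \emph{left mutation} of $X\oplus U$. A \emph{maximal green sequence} is a finite sequence of left mutations from $\Lambda$ to $\Lambda[1]$.

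For a silting complex $T$ and $\theta\in C^\circ(T)$, part (2) and \eqref{eq:euler} give
\begin{equation}\label{eq:sign}
\theta(M)>0\ \text{ for }0\neq M\in\T_T,\qquad \theta(M)<0\ \text{ for }0\neq M\in\F_T.
\end{equation}

\begin{definition}\label{def:N}
The cones $C(U)$ form the \emph{$g$-vector fan} of $\Lambda$. A vector in $\KR$ is called \emph{rigid} if it lies in one of them. Denote by $\N\subseteq\KR$ the closure of the set of non-rigid rational vectors.
\end{definition}

By Theorem~\ref{thm:known}~(4), a rigid vector lies in $C^\circ(U)$ for a unique basic rigid complex $U$, and a rigid lattice point is the $g$-vector of a unique rigid complex. The set $\N$ is stable under multiplication by positive scalars. In particular, $0\notin\N$ if and only if $\N=\emptyset$. Demonet's conjecture asserts that $\N\neq\emptyset$ whenever $\Lambda$ is $\tau$-tilting infinite.

\subsection{Minimality of rigid complexes}
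The next lemma is a form of the semicontinuity of the $E$-invariant of Derksen and Fei \cite{DF}. We include a direct proof.

\begin{lemma}\label{lem:min}
Let $W$, $Z$ and $Y$ be two-term complexes, with $W$ rigid and $g(W)=g(Z)$. Then
\[
\dim E(W,Y)\leq\dim E(Z,Y)\quad\text{and}\quad\dim E(Y,W)\leq\dim E(Y,Z).
\]
\end{lemma}

\begin{proof}
Put $M=H^0Y$. Let $L\subseteq M$ be the sum of the images of all maps $H^0W\to M$, and put $M'=M/L$. Since $L$ is a quotient of a direct sum of copies of $H^0W$, we have $E(W,L)=0$. Hence $E(W,M)\cong E(W,M')$, and the map $\Hom(W,M)\to\Hom(W,M')$ is surjective. This map is zero by the choice of $L$, so $\Hom(W,M')=0$. By \eqref{eq:euler} and right exactness,
\[
\dim E(W,M)=-g(W)(M')=-g(Z)(M')\leq\dim E(Z,M')\leq\dim E(Z,M).
\]
This is the first inequality. The duality $X\mapsto\Hom_\Lambda(X,\Lambda)[1]$ sends two-term complexes over $\Lambda$ to two-term complexes over $\Lambda^{op}$. It swaps the arguments of $E$ and changes the sign of $g$-vectors. So the second inequality is the first one for $\Lambda^{op}$.
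\end{proof}

\begin{corollary}\label{cor:convex}
Let $X,Y,W$ be rigid complexes, and let $\alpha\in C(X)$ and $\beta\in C(Y)$ be rational. Suppose that $C^\circ(W)$ contains a rational point of the segment $[\alpha,\beta]$. Let $V$ be a two-term complex.
\begin{enumerate}
\item If $E(X,V)=0=E(Y,V)$, then $E(W,V)=0$.
\item If $E(V,X)=0=E(V,Y)$, then $E(V,W)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearing denominators gives $g(W')=g(Z)$, where $\add W'=\add W$ and $Z\in\add(X\oplus Y)$. Now apply Lemma~\ref{lem:min}.
\end{proof}

\section{Rational segments}\label{sec:segment}

\subsection{Covering a segment by cones}

\begin{construction}
For $\theta,\eta\in K$, let $F_0(\theta,\eta)$ be the sequence $(\theta,\eta)$. Let $F_{j+1}(\theta,\eta)$ be obtained from $F_j(\theta,\eta)$ by inserting between any two neighbours their sum. Thus
\[
F_2(\theta,\eta)=(\theta,\ 2\theta+\eta,\ \theta+\eta,\ \theta+2\eta,\ \eta).
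\]
The sequence $F_j(\theta,\eta)$ has $2^j+1$ terms, and the $2^j$ cones spanned by pairs of neighbours cover $\mathbb{R}_{\geq0}\theta+\mathbb{R}_{\geq0}\eta$.
\end{construction}

The descent in the next lemma drives the whole paper. Its proof is given in Section~\ref{subsec:proof}.

\begin{lemma}\label{lem:key}
Let $X,Y,W$ be rigid complexes with $g(W)=g(X)+g(Y)$. If $e(X,Y)>0$, then $e(X,W)<e(X,Y)$ and $e(W,Y)<e(X,Y)$.
\end{lemma}

\begin{theorem}\label{thm:segment}
Let $X$ and $Y$ be rigid complexes, and put $d=e(X,Y)$. Then exactly one of the following holds.
\begin{enumerate}
\item Some term of $F_d(g(X),g(Y))$ is not rigid.
\item The cone $\mathbb{R}_{\geq0}\,g(X)+\mathbb{R}_{\geq0}\,g(Y)$ is covered by at most $2^d$ cones of the $g$-vector fan.
\end{enumerate}
\end{theorem}

\begin{proof}
The two statements exclude each other. Suppose that (1) fails. Then for $0\leq j\leq d$, each term of $F_j=F_j(g(X),g(Y))$ is the $g$-vector of a unique rigid complex. We claim that
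\[
e(X',Y')\leq d-j
\]
whenever $X'$ and $Y'$ are the rigid complexes of two neighbours in $F_j$.

This is clear for $j=0$. Assume it for some $j<d$, take such $X'$ and $Y'$, and let $W$ be the rigid complex with $g(W)=g(X')+g(Y')$. If $e(X',Y')=0$, then $W\cong X'\oplus Y'$, so $e(X',W)=e(W,Y')=0$. Otherwise both numbers are at most $d-j-1$ by Lemma~\ref{lem:key}. This proves the claim.

For $j=d$, the claim says that $X'\oplus Y'$ is rigid. So any two neighbours in $F_d$ lie in a common cone $C(X'\oplus Y')$, and (2) follows.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\alpha,\beta\in\KR$ be rational. If every rational point of $[\alpha,\beta]$ is rigid, then $[\alpha,\beta]$ is covered by finitely many cones of the $g$-vector fan.
\end{corollary}

\begin{proof}
After rescaling, we may assume that $\alpha$ and $\beta$ are lattice points. Each term of $F_d(\alpha,\beta)$ is a positive multiple of a rational point of $[\alpha,\beta]$, so case (1) of Theorem~\ref{thm:segment} does not occur.
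\end{proof}

For two simple modules we obtain a finite test for $\tau$-tilting finiteness.

\begin{corollary}\label{cor:rank2}
Let $n=2$, $a=\dim\Hom(P_2,P_1)$ and $b=\dim\Hom(P_1,P_2)$. Then $\Lambda$ is $\tau$-tilting finite if and only if all terms of $F_a([P_1],-[P_2])$ and $F_b([P_2],-[P_1])$ are rigid.
\end{corollary}

\begin{proof}
If $\Lambda$ is $\tau$-tilting finite, then every vector is rigid \cite{DIJ}. For the converse, note that $e(P_1,P_2[1])=a$ and $e(P_2,P_1[1])=b$. By Theorem~\ref{thm:segment}, the plane $\KR$ is covered by $C(\Lambda)$, $C(\Lambda[1])$ and finitely many further cones. So there are finitely many silting complexes.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{subsec:proof}
The statement is symmetric in $X$ and $Y$, so we may choose $0\neq\xi\in E(X,Y)$. Complete it to a triangle
\[
Y\to Z\to X\xrightarrow{\ \xi\ }Y[1].
\]
Then $Z$ is a two-term complex with $Z^i=Y^i\oplus X^i$, so $g(Z)=g(W)$. We have exact sequences
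\begin{gather*}
\Hom(Y,Y)\to E(X,Y)\to E(Z,Y)\to E(Y,Y)=0,\\
0=E(Y,Y)\to E(Y,Z)\to E(Y,X).
\end{gather*}
The first map sends the identity to $\pm\xi\neq0$. Hence $\dim E(Z,Y)<\dim E(X,Y)$ and $\dim E(Y,Z)\leq\dim E(Y,X)$, which gives $e(Z,Y)<e(X,Y)$. In the same way, the exact sequences
\begin{gather*}
\Hom(X,X)\to E(X,Y)\to E(X,Z)\to E(X,X)=0,\\
0=E(X,X)\to E(Z,X)\to E(Y,X)
\end{gather*}
give $e(X,Z)<e(X,Y)$. By Lemma~\ref{lem:min}, we have $e(W,Y)\leq e(Z,Y)$ and $e(X,W)\leq e(X,Z)$. \qed

\section{Components of exchange graphs}\label{sec:components}

A rational segment may pass through cones of high codimension, around which the fan is not known to be locally finite. So Corollary~\ref{cor:finite} does not yet produce mutations. We deal with such cones by induction on their codimension.

\subsection{Completions of a rigid complex}

\begin{lemma}\label{lem:transverse}
Let $T\geq T'$ be silting complexes, and let $\alpha\in C^\circ(T)$ and $\beta\in C^\circ(T')$ be distinct. If $V$ is a basic rigid complex such that $C(V)$ contains two distinct points of $[\alpha,\beta]$, then $V$ is silting.
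\end{lemma}

\begin{proof}
Suppose that $|V|<n$. By Theorem~\ref{thm:known}~(5), there is a module $S\neq0$ with $\Hom(V,S)=0=E(V,S)$. By \eqref{eq:euler}, the form $\dimv S$ vanishes on $C(V)$. It therefore vanishes on all of $[\alpha,\beta]$, and in particular $\alpha(S)=0$. By \eqref{eq:sign}, we have $S\notin\T_T$.

So $S$ has a non-zero quotient $S'\in\F_T\subseteq\F_{T'}$. By \eqref{eq:sign} again, $\gamma(S')<0$ for all $\gamma\in[\alpha,\beta]$. On the other hand, $E(V,S')=0$ by right exactness, so $\gamma(S')\geq0$ for all $\gamma\in C(V)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:star}
Let $U$ be a basic rigid complex with $C^\circ(U)\not\subseteq\N$, and let $T\geq T'$ be completions of $U$. Then there is a finite sequence of left mutations from $T$ to $T'$ consisting of completions of $U$. In particular, all completions of $U$ lie in one component of $\EG(\Lambda)$.
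\end{proposition}

\begin{proof}
We use induction on $n-|U|$. If $n-|U|\leq1$, the assertion follows from Theorem~\ref{thm:known}~(3). So let $n-|U|\geq2$.

Choose $\theta\in C^\circ(U)\setminus\N$ and an open ball $\mathbf{B}$ around $\theta$ which is disjoint from $\N$. The sets $\mathbf{B}\cap C^\circ(T)$ and $\mathbf{B}\cap C^\circ(T')$ are open and non-empty, and the span $\mathbb{R}C(U)$ has codimension at least two. Hence there are rational points $\alpha\in\mathbf{B}\cap C^\circ(T)$ and $\beta\in\mathbf{B}\cap C^\circ(T')$ whose images in $\KR/\mathbb{R}C(U)$ are linearly independent. The segment $[\alpha,\beta]$ lies in $\mathbf{B}$ and does not meet $\mathbb{R}C(U)$.

By Corollary~\ref{cor:finite}, there are successive points $\alpha=\gamma_0,\gamma_1,\dots,\gamma_r=\beta$ on this segment, and basic rigid complexes $V_1,\dots,V_r$, such that the open segment $(\gamma_{i-1},\gamma_i)$ lies in $C^\circ(V_i)$. By Lemma~\ref{lem:transverse}, each $V_i$ is silting. Clearly $V_1=T$ and $V_r=T'$. Choose a rational point $p_i\in(\gamma_{i-1},\gamma_i)$ for each $i$.

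Since $e(T,U)=e(T',U)=0$, Corollary~\ref{cor:convex} gives $e(V_i,U)=0$. So $V_i\oplus U$ is rigid, and $V_i$ is a completion of $U$.

Now let $1\leq i<r$. Since $E(T,T)=E(T,T')=0$, Corollary~\ref{cor:convex}~(2) gives $E(T,V_{i+1})=0$. As $p_i\in[\alpha,p_{i+1}]$ and $E(V_{i+1},V_{i+1})=0$, Corollary~\ref{cor:convex}~(1) then gives $E(V_i,V_{i+1})=0$. That is, $V_i\geq V_{i+1}$.

The point $(\gamma_i+\theta)/2$ lies in $\mathbf{B}\cap C(V_i)\cap C(V_{i+1})$. So it lies in $C^\circ(U_i)\setminus\N$ for a common summand $U_i$ of $V_i$ and $V_{i+1}$. Since $\theta\in C^\circ(U)$, the complex $U$ is a summand of $U_i$. Since $\gamma_i\notin\mathbb{R}C(U)$, we have $|U_i|>|U|$. By the induction hypothesis, there is a sequence of left mutations from $V_i$ to $V_{i+1}$ consisting of completions of $U_i$. Concatenating these sequences proves the first assertion. The second follows by taking for $T$ the greatest completion of $U$.
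\end{proof}

The case $U=0$ reads as follows.

\begin{corollary}\label{cor:green}
Suppose that $\N=\emptyset$. Then any two silting complexes $T\geq T'$ are joined by a finite sequence of left mutations. In particular, every silting complex lies on a maximal green sequence.
\end{corollary}

\subsection{The main theorem}
For a silting complex $T$, the set $C^\circ(T)$ is open and convex, and consists of rigid vectors. So it lies in a single connected component of $\KR\setminus\N$, which we denote by $\Psi(T)$.

\begin{theorem}\label{thm:main}
For any finite dimensional algebra $\Lambda$, the map $\Psi$ induces a bijection
\[
\pi_0(\EG(\Lambda))\longrightarrow\pi_0(\KR\setminus\N).
\]
\end{theorem}

\begin{proof}
Let $T$ and $T'$ be the two completions of a basic rigid complex $U$ with $|U|=n-1$. By Theorem~\ref{thm:known}~(4), their cones lie on opposite sides of the common facet $C(U)$. So $C^\circ(T)\cup C^\circ(U)\cup C^\circ(T')$ is a connected open set of rigid vectors, and $\Psi(T)=\Psi(T')$. Hence $\Psi$ induces a map on $\pi_0(\EG(\Lambda))$.

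Any component of $\KR\setminus\N$ is open, so it contains a rational point. This point is rigid, so it lies in the closure of $C^\circ(T)$ for some silting complex $T$. The component then meets $C^\circ(T)$ and equals $\Psi(T)$. Hence the map is surjective.

It remains to prove injectivity. A rational point $\theta\notin\N$ lies in $C^\circ(U)$ for a unique basic rigid complex $U$. The silting complexes $T$ with $\theta\in C(T)$ are exactly the completions of $U$. By Proposition~\ref{prop:star}, they all lie in one component of $\EG(\Lambda)$, which we denote by $c(\theta)$. Note that $c(\theta)=c(\theta')$ whenever $\theta$ and $\theta'$ lie in a common cone of the fan.

Let $[\alpha,\beta]$ be a segment with rational endpoints which avoids $\N$. By Corollary~\ref{cor:finite}, it can be divided into finitely many segments, each contained in a cone. The division points can be taken rational, because the cones are rational polyhedral. Hence $c(\alpha)=c(\beta)$.

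Now suppose that $\Psi(T)=\Psi(T')$, and choose rational points $\theta\in C^\circ(T)$ and $\theta'\in C^\circ(T')$. The set $\Psi(T)$ is open and connected, so it contains a polygonal path from $\theta$ to $\theta'$ with rational vertices. Thus $c(\theta)=c(\theta')$, that is, $T$ and $T'$ lie in the same component of $\EG(\Lambda)$.
\end{proof}

\begin{remark}
For the Kronecker algebra, $\N$ is a single ray and there is one component. For the radical square zero algebra with two arrows $1\to2$ and two arrows $2\to1$, the set $\N$ is the line spanned by $[P_1]-[P_2]$ and there are two components.
\end{remark}

\begin{remark}
Let $R$ be a rigid object in a Hom-finite, Krull--Schmidt, 2-Calabi--Yau triangulated category. By \cite{HZZ}, the mutation graph of maximal rigid objects in $R\ast R[1]$ is isomorphic to $\EG(\End R)$. So Theorem~\ref{thm:main} also describes the components of that graph, with no surface model required.
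\end{remark}

\section{Applications to bricks}\label{sec:bricks}

We call $\Lambda$ \emph{brick-discrete} if it has finitely many isoclasses of bricks in each dimension. The second brick-Brauer--Thrall conjecture asserts that brick-discrete algebras are $\tau$-tilting finite.

\begin{theorem}[\cite{MP2}]\label{thm:MP}
If some rational vector lies outside the $g$-vector fan, then $\Lambda$ is not brick-discrete.
\end{theorem}

\subsection{Demonet's conjecture}

\begin{corollary}\label{cor:demonet}
Suppose that one of the following holds.
\begin{enumerate}
\item Some silting complex lies on no maximal green sequence.
\item The graph $\EG(\Lambda)$ is disconnected.
\item The algebra $\Lambda$ is $\tau$-tilting infinite and has only finitely many maximal green sequences, possibly none.
\item There is a non-rigid vector whose coordinates span a $\mathbb{Q}$-vector space of dimension at most two.
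\item The algebra $\Lambda$ is $\tau$-tilting infinite and $n=2$.
\end{enumerate}
Then some lattice point lies outside the $g$-vector fan, and $\Lambda$ has infinitely many isoclasses of bricks of the same dimension.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:MP}, it suffices to show that $\N\neq\emptyset$. In case (1) this is Corollary~\ref{cor:green}, and each of (2) and (3) implies (1). A vector as in (4) lies in the cone spanned by two lattice points, so it would be rigid by Theorem~\ref{thm:segment} if $\N$ were empty. Case (5) follows from Corollary~\ref{cor:rank2}.
\end{proof}

For a silting complex $T=\bigoplus_{i=1}^nT_i$, let $\nu_T$ be the linear form on $\KR$ with $\nu_T(g(T_i))=1$ for all $i$. We view it as a vector in $\mathbb{Z}^n$; it is the sum of the $c$-vectors of $T$.

\begin{proposition}\label{prop:dirichlet}
If $\N=\emptyset$ and the vectors $\nu_T$ are bounded, then $\Lambda$ is $\tau$-tilting finite.
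\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}~(4), there is a function $\nu$ on the set of rigid vectors which agrees with $\nu_T$ on each $C(T)$. For a rigid complex $W$, the value $\nu(g(W))$ is the number of indecomposable summands of $W$, counted with multiplicity. Since $\N=\emptyset$, the function $\nu$ is defined at all rational points, and $\nu(v)\geq1$ for all $0\neq v\in K$.

Let $L$ be a common Lipschitz constant of the forms $\nu_T$. By Corollary~\ref{cor:finite},
\[
|\nu(\alpha)-\nu(\beta)|\leq L\|\alpha-\beta\|
\]
for all rational $\alpha$ and $\beta$. Fix an integer $Q>2L$ and put $m=2Q^n$.

Suppose that $X$ is an indecomposable rigid complex with $\|g(X)\|>m$. By Dirichlet's approximation theorem, there are $1\leq j\leq Q^n$ and $v\in K$ with $\|\frac jm g(X)-v\|\leq\frac1Q$. Since $\|\frac jm g(X)\|>1$, we have $v\neq0$. But
\[
\nu(v)\leq\frac jm\,\nu(g(X))+\frac LQ<\frac12+\frac12=1,
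\]
a contradiction. So the $g$-vectors of indecomposable rigid complexes are bounded, and there are finitely many of them.
\end{proof}

\subsection{Exchange triangles with two middle terms}
We recall some facts from \cite{KY,BY,As1}. Let $T=\bigoplus_{i=1}^nT_i$ be a silting complex. The objects $M\in D^b(\mod\Lambda)$ with $H^0M\in\T_T$, $H^{-1}M\in\F_T$ and no other cohomology form the heart $\HH_T$ of a bounded $t$-structure. The functor $\Hom(T,-)$ is an equivalence from $\HH_T$ to $\mod\End(T)$. Let $S_i\in\HH_T$ be the simple object corresponding to $T_i$. It is either a brick in $\T_T$, or of the form $Y[1]$ for a brick $Y\in\F_T$.

The mutation $T'$ of $T$ at $T_i$ is a left mutation if and only if $S_i$ is a module. In this case $S_i$ is called the \emph{label} of the mutation. It satisfies $g(T_j)(S_i)=\delta_{ij}$ and lies in $\T_T\cap\F_{T'}$. In particular, the labels along a sequence of left mutations are pairwise non-isomorphic.

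By the \emph{number of middle terms} of a left mutation we mean the number of indecomposable summands of $B$ in \eqref{eq:exchange}, counted with multiplicity.

\begin{lemma}\label{lem:middle}
Let $\Lambda$ be brick-discrete, and let $S$ be a brick which occurs as a label. Then there is an integer $\ell(S)$ such that every left mutation with label $S$ has at most $(n-1)\ell(S)$ middle terms. If $\Ext^1_\Lambda(S,S)=0$, one can take $\ell(S)=1$.
\end{lemma}

\begin{proof}
Consider a left mutation of $T=T_i\oplus U$ at $T_i$ with label $S=S_i$, and let $j\neq i$. We first show that
\begin{equation}\label{eq:one}
\dim\Hom(S_j,S[1])\leq1.
\end{equation}
A non-zero $f\in\Hom(S_j,S[1])$ defines a non-split extension $M_f$ of $S_j$ by $S$ in $\HH_T$. Since $S$ and $S_j$ are non-isomorphic simple objects, we have $\End(M_f)=\k$, and $M_f\cong M_{f'}$ only if $f$ and $f'$ are proportional.

We claim that $M_f$ is a module or a shift of one. This is clear if $S_j$ is a module. Otherwise $S_j=Y[1]$, and $M_f$ is the cone of a non-zero map $\varphi\colon Y\to S$. Let $I$ be the image of $\varphi$. There are two cases.
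\begin{enumerate}
\item[(a)] The module $I$ has a non-zero submodule $I'\in\T_T$. Then $I'\to S$ is an epimorphism in $\HH_T$. As $H^0$ is right exact on $\HH_T$, we get $I'=S$, so $\varphi$ is surjective.
\item[(b)] The module $I$ lies in $\F_T$. Then $Y[1]\to I[1]$ is a monomorphism in $\HH_T$. As $H^{-1}$ is left exact on $\HH_T$, the map $\varphi$ is injective.
\end{enumerate}
This proves the claim. All $M_f$ have the same class in the Grothendieck group, so up to shift they are bricks of the same dimension. Since $\k$ is infinite and $\Lambda$ is brick-discrete, \eqref{eq:one} follows.

Let $D$ be the quotient of $\End(T_i)$ by the ideal of maps factoring through $\add U$. The multiplicity of $T_j$ in the minimal left $\add U$-approximation of $T_i$ is the dimension of the $D$-module
\[
\Hom(T_i,T_j)\big/\rad(U,T_j)\circ\Hom(T_i,U).
\]
The top of this module is the space of irreducible maps $T_i\to T_j$ in $\add T$. Its dimension equals that of $\Ext^1_{\HH_T}(S_j,S)=\Hom(S_j,S[1])$. By \eqref{eq:one}, the multiplicity is at most $\dim D$.

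Under $\HH_T\simeq\mod\End(T)$, the category $\mod D$ corresponds to the extension closure of $S$ in $D^b(\mod\Lambda)$. So the local algebra $D$ depends only on $S$, and $D=\k$ if $\Ext^1_\Lambda(S,S)=0$. We may therefore take $\ell(S)=\dim D$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\Lambda$ be brick-discrete. Suppose that there is a finite set $\mathcal{S}$ of bricks such that every left mutation whose label is not in $\mathcal{S}$ has at most two middle terms. Then $\Lambda$ is $\tau$-tilting finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:MP}, we have $\N=\emptyset$. We may assume that every brick in $\mathcal{S}$ occurs as a label.

Let $T'=X'\oplus U$ be a left mutation of $T=X\oplus U$, with label $S$ and with $b$ middle terms. The forms $\nu_{T'}-\nu_T$ and $\dimv S$ both vanish on $C(U)$. By \eqref{eq:exchange}, we have $g(X')=g(B)-g(X)$, so they take the values $2-b$ and $-1$ at $g(X')$, respectively. Hence
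\begin{equation}\label{eq:nu}
\nu_{T'}=\nu_T+(b-2)\dimv S.
\end{equation}
Put $w=\sum_{S\in\mathcal{S}}(n-1)\ell(S)\dimv S$. Along a sequence of left mutations, each label occurs at most once. So \eqref{eq:nu} and Lemma~\ref{lem:middle} give $\nu_{T'}\leq\nu_T+w$ componentwise, whenever $T'$ is obtained from $T$ by such a sequence.

By Corollary~\ref{cor:green}, every silting complex $T$ lies on a maximal green sequence. Therefore
\[
\nu_{\Lambda[1]}-w\leq\nu_T\leq\nu_\Lambda+w,
\]
and Proposition~\ref{prop:dirichlet} applies.
\end{proof}

The rigid-brick conjecture \cite[Remark~3.9]{MP1} asserts that the following statement holds for every $n$.

\begin{corollary}\label{cor:rigid}
Let $n\leq3$. If $\Ext^1_\Lambda(S,S)=0$ for all but finitely many isoclasses of bricks $S$, then $\Lambda$ is $\tau$-tilting finite, and hence has finitely many isoclasses of bricks.
\end{corollary}

\begin{proof}
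A module without self-extensions has an open orbit in its module variety, so there are finitely many such modules in each dimension. Hence $\Lambda$ is brick-discrete. By Lemma~\ref{lem:middle}, a left mutation whose label has no self-extensions has at most $n-1\leq2$ middle terms. So $\Lambda$ is $\tau$-tilting finite by Theorem~\ref{thm:two}. The last assertion follows from \cite{DIJ}.
\end{proof}

\begin{remark}\label{rmk:open}
By the results above, a counterexample to Demonet's conjecture would have all of the following properties.
\begin{enumerate}
\item It has at least three simple modules.
\item Its exchange graph is connected, and every vertex lies on a maximal green sequence.
\item The coordinates of each non-rigid vector span a $\mathbb{Q}$-vector space of dimension at least three.
\item The vectors $\nu_T$ are unbounded.
\end{enumerate}
We have not excluded such an algebra. The descent of Lemma~\ref{lem:key} does not extend directly to cones of dimension three: for a third rigid complex $V$, the number $e(W,V)$ can be as large as $e(X,V)+e(Y,V)$.
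\end{remark}

\begin{thebibliography}{AHIKM2}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AIR2]{AIR2} T.~Adachi, O.~Iyama and I.~Reiten, \emph{On $\tau$-tilting theory}, arXiv:2410.15842.

\bibitem[AHIKM1]{AHIKM1} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase and Y.~Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv preprint (2022).

\bibitem[AHIKM2]{AHIKM2} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase and Y.~Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv preprint (2023).

\bibitem[As1]{As1} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020), 4993--5054.

\b
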